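\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tabularx}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\transenum}{\textsc{Trans-Enum}}
\newcommand{\penum}{\textsc{Product-Enum}}
\newcommand{\pdual}{\textsc{Product-Dual}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\tv}{\mathsf{t}}
\newcommand{\fv}{\mathsf{f}}
\newcommand{\cls}[1]{\mathsf{#1}}

\newcommand{\problem}[4]{%
\par\addvspace{.5\baselineskip}\noindent
\begin{tabularx}{\textwidth}{@{\hspace{\parindent}} l X}
\multicolumn{2}{@{\hspace{\parindent}}l}{#1}\\
\textbf{Input:} & #2\\
\textbf{#3:} & #4
\end{tabularx}\par\addvspace{.5\baselineskip}}

\title{The complexity of dualization\\ over products of posets}
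\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dualization over a product of explicitly given posets asks for the maximal elements of the product that lie above no member of a given set. For products of two-element chains, this is the enumeration of the minimal transversals of a hypergraph. Elbassioni (2009) obtained quasi-polynomial algorithms for three classes of factors, and asked whether they extend to factors of bounded dimension, to factors of small size, or to arbitrary factors. We answer these questions. Deciding whether a list of solutions is complete is $\cls{coNP}$-complete, already for factors of dimension two and height three. Thus, there is no total-quasi-polynomial-time algorithm unless $\cls{NP}\subseteq\cls{QP}$. On the positive side, we solve the problem in time $N^{O(\log N/\log\log N)}$ for all products of lattices, semilattices, and forests, where $N$ is the input size. This removes the restrictions on width and degree from the earlier algorithms. We also solve it in time $N^{O(W\log^2N)}$ for arbitrary factors of width at most $W$, where an exponential dependence on $W$ is necessary under the Exponential Time Hypothesis, and in quasi-polynomial time for factors of height two.

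\vskip5pt\noindent\textbf{Keywords:} algorithmic enumeration, hypergraph dualization, products of posets, lattices, quasi-polynomial time.

\vskip5pt\noindent\textbf{MSC codes:} 68Q25, 06A07.
\end{abstract}

\section{Introduction}

Many enumeration tasks amount to computing the boundary of a monotone property. The basic example is hypergraph dualization, denoted \transenum{}, where the goal is to list the minimal transversals of a hypergraph. It has applications in logic, database theory, and data mining~\cite{EMG08}. Fredman and Khachiyan~\cite{FK96} showed that a list of minimal transversals can be extended, or certified to be complete, in time $N^{O(\log N/\log\log N)}$, where $N$ is the size of the hypergraph plus that of the list. Very recently, the exponent was lowered to $O(\sqrt{\log N/\log\log N})$~\cite{Dual26}, and Kobayashi, Kurita, and Wasa~\cite{KKW26} proved that no total-polynomial-time\footnote{See Section~\ref{sec:prelims} for the terminology on enumeration and on posets.} algorithm exists under the Exponential Time Hypothesis (ETH).

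Attributes of data are often not Boolean: they may be integers, intervals, or nodes of a taxonomy. Each attribute then ranges over a poset $P_i$, and the search space is the product $P=P_1\times\dots\times P_n$, ordered coordinatewise. Given $\A\subseteq P$, an element $x\in P$ is \emph{independent} if $a\not\le x$ for all $a\in\A$. This leads to the following problems, in which the factors $P_i$ are given explicitly.

\problem{Dualization over a Product of Posets (\penum{})}
{Posets $P_1,\dots,P_n$ and a subset $\A$ of their product $P$.}
{Output}{The set $\I(\A)$ of maximal independent elements of $P$.}

\problem{Duality Testing over a Product of Posets (\pdual{})}
{Posets $P_1,\dots,P_n$ and subsets $\A,\B$ of their product $P$ such that $a\not\le b$ for all $a\in\A$ and $b\in\B$.}
{Question}{Does every $x\in P$ satisfy $a\le x$ for some $a\in\A$, or $x\le b$ for some $b\in\B$?}

When $\B\subseteq\I(\A)$, the second problem asks whether the list $\B$ is complete. Throughout, $N$ is the input size and $m:=|\A|+|\B|$.

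Boros, Elbassioni, Gurvich, Khachiyan, and Makino~\cite{BEGKM02} extended the algorithm of~\cite{FK96} to products of chains, in order to list the minimal integer solutions of monotone linear systems. Elbassioni~\cite{Elb09} then obtained quasi-polynomial algorithms for three further classes of factors: semilattices of bounded width, forests of bounded in-degree or out-degree, and lattices of real intervals. For the first two classes, the dominant term of the running time is $m^{o(\log m)}$, with an exponent that grows with the width or the degree. For the third, it is $m^{O(\log^2m)}$.

Dualization has also been studied in a single lattice that is given implicitly. It is intractable when the lattice is described by its irreducible elements~\cite{BK17} or by implications with premises of size at most two~\cite{DN20}, and it is quasi-polynomial for distributive lattices~\cite{Elb22}. In these hardness results, constraints are encoded in the lattice itself. This is not possible in a product, whose coordinates can be chosen freely. To the best of our knowledge, the following questions raised in~\cite{Elb09} have remained open.

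\begin{question}\label{qu:main}
Can \pdual{} be solved in quasi-polynomial time for arbitrary factors? Can it be, at least, for factors of bounded dimension, or for factors of small size?
\end{question}

We settle all three parts of Question~\ref{qu:main}. We first show that \pdual{} is $\cls{coNP}$-complete, even for powers of a poset of dimension two and height three (Theorem~\ref{thm:hard}). Hence, the first two parts have a negative answer unless $\cls{NP}\subseteq\cls{QP}$.

The poset used in this reduction becomes a semilattice when a single element is added. We show that this element is decisive: \pdual{} can be solved in time $N^{O(\log N/\log\log N)}$ on every product of lattices, semilattices, and forests, with no bound on width or degree (Theorem~\ref{thm:lattices}). On the three classes of~\cite{Elb09}, the same algorithm runs in time $N^{O(1)}m^{O(\log m/\log\log m)}$, which improves the exponent for lattices of intervals.

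The third part of Question~\ref{qu:main} has a positive answer. More generally, we obtain time $N^{O(W\log^2m)}$ for arbitrary factors of width at most $W$ (Theorem~\ref{thm:width}), and an exponential dependence on $W$ cannot be avoided under the ETH (Theorem~\ref{thm:eth}). Lastly, factors of height two admit a quasi-polynomial algorithm (Theorem~\ref{thm:height}), so the height in our hardness result is optimal.

Our reduction is built on an idea of Bergougnoux, Defrain, and Mc~Inerney~\cite{BDM23}, who related \transenum{} to the enumeration of minimal resolving and geodetic sets. A reduction between enumeration problems must keep the number of unwanted solutions small. They achieve this by making auxiliary vertices so powerful that choosing one of them satisfies all the remaining constraints~\cite[Lemmas~3.4 and~4.3]{BDM23}; see~\cite{KLMN14} for an earlier device of this kind. In our setting, the auxiliary elements are the coordinates of the members of $\A$, which solutions are free to use. The natural encoding of a formula needs a ``wildcard'' below both truth values, and a solution can use it to set a variable to true and false at once. We instead give each clause its own copy of the wildcard. Choosing a copy then disposes of all the other clauses, and only polynomially many solutions do so.

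Our algorithms start from the two recursions of~\cite{FK96}, and each needs one new ingredient. For lattices, we prove that only a few values of a factor require a full recursive call, however large the factor is. For bounded width, the recursion ends in subproblems that look like arbitrary satisfiability instances. We solve them by using the fact that the points just outside them have already been ruled out.

\section{Preliminaries}\label{sec:prelims}

We write $[n]:=\{1,\dots,n\}$, and $\log$ has base two. In asymptotic bounds, we assume $m,N\ge16$. A function of $N$ is \emph{quasi-polynomial} if it is at most $2^{(\log N)^{O(1)}}$, and $\cls{QP}$ is the class of problems decidable within such a time. An enumeration algorithm runs in \emph{total-(quasi-)polynomial time} if its running time is (quasi-)polynomial in the combined size of its input and output. It runs in \emph{incremental-quasi-polynomial time} if, for every $i$, it produces $i$ solutions or halts within a time that is quasi-polynomial in the input size plus $i$. We use the ETH in the following form~\cite{IPZ01}: the satisfiability of 3-CNF formulas with $n$ variables and $s$ clauses cannot be decided in time $2^{o(n+s)}$.

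All posets are finite and non-empty. The \emph{height} and the \emph{width} of a poset are the largest sizes of a chain and of an antichain, respectively. Its \emph{dimension} is the least number of linear orders whose intersection is the poset. By Dilworth's theorem~\cite{Dil50}, a poset of width $W$ can be partitioned into $W$ chains, and such a partition can be computed in polynomial time by bipartite matching. A poset is a \emph{semilattice} if all pairs $u,v$ have a least upper bound $u\vee v$, or if all pairs have a greatest lower bound $u\wedge v$. It is a \emph{lattice} if both hold. It is a \emph{forest} if its Hasse diagram is acyclic as an undirected graph. Factors are given by their order relations, so that $n$, $m$, and $\sum_i|P_i|$ are at most $N$.

An \emph{instance} is a triple $(P,\A,\B)$ as in \pdual{}. In particular, $a\not\le b$ for all $a\in\A$ and $b\in\B$. We allow $n=0$, in which case $P$ is a single point. The members of $\A\cup\B$ are called \emph{terms}. A term $a\in\A$ \emph{captures} $x\in P$ if $a\le x$, and a term $b\in\B$ \emph{captures} $x$ if $x\le b$. A \emph{witness} is a point of $P$ captured by no term. A value $v\in P_i$ \emph{avoids} $a\in\A$ if $a_i\not\le v$, and it \emph{avoids} $b\in\B$ if $v\not\le b_i$. Thus, $x$ is a witness if and only if every term is avoided by some coordinate of $x$. Reversing all the orders and exchanging $\A$ with $\B$ preserves the witnesses. We refer to this as \emph{symmetry}.

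To \emph{solve} an instance is to find a witness or to report that there is none. If $\B\subseteq\I(\A)$, then a witness exists if and only if $\B\neq\I(\A)$, and any witness can be raised greedily to a member of $\I(\A)\setminus\B$. Hence, each quasi-polynomial algorithm below yields an incremental-quasi-polynomial-time algorithm for \penum{}.

Given values for some of the coordinates, the corresponding \emph{slice} is obtained by discarding the terms avoided by these values and deleting these coordinates. A slice is an instance, since two remaining terms $a\in\A$ and $b\in\B$ satisfy $a_i\le b_i$ in every deleted coordinate. Its witnesses correspond to the witnesses of $(P,\A,\B)$ that take the given values.

We end with a standard derandomization.

\begin{lemma}\label{lem:random}
Let non-empty sets $X_i\subseteq P_i$ be given, and let $x$ be uniformly random in $X_1\times\dots\times X_n$. If every term captures $x$ with probability less than $1/m$, then a witness can be found in deterministic polynomial time.
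\end{lemma}

\begin{proof}
The expected number of terms capturing $x$ is less than one. The probability that a term captures $x$ is a product over the coordinates, and so this expectation can be computed in polynomial time, also after some coordinates are fixed. We fix the coordinates one by one without increasing the conditional expectation. The resulting point is captured by no term.
\end{proof}

\section{Arbitrary posets}\label{sec:hard}

This section establishes the intractability of \pdual{} and \penum{}. From a CNF formula, we construct a set $\A$ whose maximal independent elements are of two kinds. Those of the first kind are in bijection with the prime implicants of the formula, and those of the second kind can be listed in polynomial time.

Let $\varphi$ be a CNF formula with variables $z_1,\dots,z_n$ and clauses $C_1,\dots,C_s$. We may assume that $s\ge2$ and that no clause contains both a variable and its negation. Let $H_s$ be the poset on $\{c_1,\dots,c_s,\tv,\fv,*\}$ in which the elements $c_j$ are pairwise incomparable, $\tv$ and $\fv$ are incomparable, and
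\[
c_j<\tv<*\qquad\text{and}\qquad c_j<\fv<*\qquad\text{for all }j\in[s].
\]
It is shown in Figure~\ref{fig:poset}. It has height three and width $s$. It has dimension two, as it is the intersection of the linear orders $c_1,\dots,c_s,\tv,\fv,*$ and $c_s,\dots,c_1,\fv,\tv,*$.

We set $P:=H_s^{\,n}$ and $\A:=\{a^1,\dots,a^s\}$, where
\[
a^j_i:=\begin{cases}
\fv & \text{if } z_i\in C_j,\\
\tv & \text{if } \neg z_i\in C_j,\\
c_j & \text{otherwise.}
\end{cases}
\]
We call $x\in P$ \emph{regular} if $x\in\{\tv,\fv,*\}^n$. A regular point is read as a partial assignment, in which $z_i$ is true if $x_i=\tv$, false if $x_i=\fv$, and unassigned if $x_i=*$. An \emph{implicant} of $\varphi$ is a partial assignment that makes a literal of every clause true. It is \emph{prime} if no proper restriction of it is an implicant.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,
  pt/.style={circle,fill=black,inner sep=1.6pt}]
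\node[pt,label=above:$*$] (top) at (1.5,2.4) {};
\node[pt,label=left:$\tv$] (t) at (0.8,1.5) {};
\node[pt,label=right:$\fv$] (f) at (2.2,1.5) {};
\draw (t)--(top)--(f);
\foreach \j in {1,2,3,4}{
  \node[pt,label=below:$c_{\j}$] (c\j) at (\j-1,0) {};
  \draw (t)--(c\j)--(f);
}
\begin{scope}[xshift=6.5cm]
\node[pt,label=above:$*$] (top2) at (1.5,2.4) {};
\node[pt,label=left:$\tv$] (t2) at (0.8,1.6) {};
\node[pt,label=right:$\fv$] (f2) at (2.2,1.6) {};
\node[circle,draw,inner sep=1.8pt] (w) at (1.5,0.85) {};
\draw (w)--(t2)--(top2)--(f2)--(w);
\foreach \j in {1,2,3,4}{
  \node[pt,label=below:$c_{\j}$] (d\j) at (\j-1,0) {};
  \draw (d\j)--(w);
}
\end{scope}
\end{tikzpicture}
\caption{Left: the poset $H_s$ for $s=4$. Right: adding the white element gives a semilattice, to which Theorem~\ref{thm:lattices} applies.}
\label{fig:poset}
\end{figure}

\begin{lemma}\label{lem:regular}
The regular members of $\I(\A)$ are exactly the prime implicants of $\varphi$.
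\end{lemma}

\begin{proof}
Let $x$ be regular. Then $x_i$ avoids $a^j$ if and only if $\{x_i,a^j_i\}=\{\tv,\fv\}$, that is, if and only if $x_i$ makes a literal of $C_j$ true. Thus, $x$ is independent if and only if it is an implicant. Moreover, the points above $x$ are regular, and they are the restrictions of $x$. Hence, $x$ is maximal independent if and only if it is a prime implicant.
\end{proof}

We now turn to the unwanted solutions. Let $\B$ be the set of members of $\I(\A)$ that are not regular.

\begin{lemma}\label{lem:garbage}
Every member of $\B$ has at most two coordinates different from $*$. In particular, $|\B|\le n^2(s+3)^2$, and $\B$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $x\in\B$, and let $i,j$ be such that $x_i=c_j$. For every $k\ne j$, we have $a^k_i\in\{c_k,\tv,\fv\}$, and so $x_i$ avoids $a^k$. As $x$ is independent, some coordinate $x_{i'}$ avoids $a^j$. Replacing all the coordinates other than $i$ and $i'$ by $*$ thus gives an independent point above $x$. By maximality, this point is $x$.

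There are at most $n^2(s+3)^2$ points of this form. Each can be tested in polynomial time, since an independent point is maximal if and only if no single coordinate can be raised while preserving independence.
\end{proof}

\begin{theorem}\label{thm:hard}
The problem \pdual{} is $\cls{coNP}$-complete, even if $\B\subseteq\I(\A)$ and all the factors are equal to one poset of dimension two and height three. On such products, \penum{} has no total-polynomial-time algorithm unless $\cls{P}=\cls{NP}$, and no total-quasi-polynomial-time algorithm unless $\cls{NP}\subseteq\cls{QP}$.
\end{theorem}

\begin{proof}
A witness can be checked in polynomial time, so \pdual{} is in $\cls{coNP}$. The triple $(P,\A,\B)$ above is an instance since the members of $\B$ are independent, and it can be built in polynomial time by Lemma~\ref{lem:garbage}. A formula is satisfiable if and only if it has a prime implicant. By Lemma~\ref{lem:regular}, we have $\B=\I(\A)$ if and only if $\varphi$ is unsatisfiable. This proves the first statement.

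The second follows by the usual argument~\cite{LLR80}. We run the assumed enumeration algorithm on $(P,\A)$ for the time that it is allowed when the output has the size of $\B$. The formula is unsatisfiable if and only if the algorithm halts within this time with output $\B$.
\end{proof}

The same construction gives a lower bound in terms of the width.

\begin{theorem}\label{thm:eth}
Under the ETH, \pdual{} cannot be decided in time $2^{o(W)}\cdot2^{(\log N)^{O(1)}}$, where $W$ is the largest width of a factor.
\end{theorem}

\begin{proof}
In the above instance, $W=s$ and $N=(n+s)^{O(1)}$. Such an algorithm would thus decide the satisfiability of 3-CNF formulas in time $2^{o(n+s)}$.
\end{proof}

\section{Lattices, semilattices, and forests}\label{sec:lattices}

We now give a single algorithm for lattices, semilattices, and forests, which may be mixed in the same product.

For a poset $L$, let $\widehat L$ be obtained by adding a new least element $\bot$ and a new greatest element $\top$. We call $L$ a \emph{truncated lattice} if $\widehat L$ is a lattice. Equivalently, any two elements of $L$ with a common upper bound have a least one. This is also equivalent to the symmetric condition on lower bounds. Thus, lattices and semilattices are truncated lattices.

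So are forests. Indeed, let $w$ be a minimal common upper bound of two elements $u,v$ of a forest. Upward paths from $u$ to $w$ and from $v$ to $w$ in the Hasse diagram meet only in $w$. Together they form the unique $u$--$v$ path, and $w$ is its greatest element. Hence, $w$ is unique.

In the rest of the section, all the factors are truncated lattices. As in~\cite{FK96}, the \emph{volume} of an instance is $V:=|\A|\cdot|\B|$. We first handle volume zero, and show that instances can be restricted to the points above or below a given one.

\begin{lemma}\label{lem:zero}
An instance of volume zero can be solved in polynomial time.
\end{lemma}

\begin{proof}
By symmetry, assume that $\B=\emptyset$. If there is a witness, then there is one that is a minimal element of $P$. A minimal element of $P$ is a witness if and only if it does not belong to $\A$. The minimal elements of $P$ are the tuples of minimal elements of the factors, and it suffices to inspect at most $|\A|+1$ of them.
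\end{proof}

\begin{lemma}\label{lem:restrict}
Given an instance $(P,\A,\B)$ and $p\in P$, one can construct in polynomial time an instance $(P',\A',\B')$ whose witnesses are the witnesses $x\ge p$ of $(P,\A,\B)$. It satisfies $|\A'|\le|\A|$ and $\B'=\{b\in\B:p\le b\}$, and each $P'_i$ is a subposet of $P_i$ and a truncated lattice. The symmetric statement holds for the witnesses $x\le p$.
\end{lemma}

\begin{proof}
Let $P'_i:=\{v\in P_i:v\ge p_i\}$. This is a truncated lattice, as it contains all the upper bounds of its elements. Let $\A'$ consist of the points $a\vee p$, for those $a\in\A$ that have a common upper bound with $p$. For $x\ge p$, we have $a\le x$ if and only if $a\vee p$ exists and $a\vee p\le x$. Also, $x\le b$ implies $p\le b$. Hence, the witnesses are as claimed. Finally, $a\vee p\le b$ would imply $a\le b$, so $(P',\A',\B')$ is an instance.
\end{proof}

Consider now an instance of volume $V>0$, and note that $n\ge1$. We branch on the first coordinate. For $v\in\widehat{P_1}$, let
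\[
\A_v:=\{a\in\A:a_1\le v\}\qquad\text{and}\qquad\B_v:=\{b\in\B:v\le b_1\}.
\]
We call $(\A_v,\B_v)$ the \emph{type} of $v$. For $v\in P_1$, the slice at $v$ only depends on the type of $v$, and it has volume at most $|\A_v|\cdot|\B_v|$. We say that $v$ is \emph{clear} if no witness has first coordinate $v$. In particular, $\bot$ and $\top$ are clear. For $u,v\in\widehat{P_1}$, we define
\[
\delta(u,v):=\max\left\{\frac{|\A_v\setminus\A_u|}{|\A|},\ \frac{|\B_v\setminus\B_u|}{|\B|}\right\}.
\]
The next lemma shows that $\delta(u,v)$ bounds the cost of handling $v$ once $u$ is known to be clear. It adapts the decomposition rule of the second algorithm of~\cite{FK96}, of which other variants are used in~\cite{BEGKM02,Elb09}.

\begin{lemma}\label{lem:transfer}
Let $u\in\widehat{P_1}$ be clear, and let $v\in P_1$. Solving the slice at $v$ reduces in polynomial time to solving at most $m$ instances, each with $n-1$ factors, at most $m$ terms, and volume at most $\delta(u,v)\cdot V$.
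\end{lemma}

\begin{proof}
If $u=\bot$, then $\A_u=\emptyset$, and if $u=\top$, then $\B_u=\emptyset$. In both cases, the slice at $v$ itself has volume at most $\delta(u,v)\cdot V$.

Assume that $u\in P_1$, and write $p'$ for a point $p$ without its first coordinate. Since $u$ is clear, every point $y\in P_2\times\dots\times P_n$ satisfies $y\ge a'$ for some $a\in\A_u$, or $y\le b'$ for some $b\in\B_u$. We apply Lemma~\ref{lem:restrict} to the slice at $v$, once for each of these at most $m$ conditions.

Consider the condition $y\ge a'$ with $a\in\A_u$. Every $b\in\B_u$ satisfies $a_1\le u\le b_1$, and hence $a'\not\le b'$. Thus, among the terms of $\B_v$, only those in $\B_v\setminus\B_u$ can remain. The volume is then at most $|\A|\cdot|\B_v\setminus\B_u|\le\delta(u,v)\cdot V$. The conditions $y\le b'$ are symmetric.
\end{proof}

For $0<\varepsilon\le1/2$, let $D_\varepsilon$ be the digraph on $\widehat{P_1}$ with an arc $u\to v$ whenever $\delta(u,v)\le\varepsilon$. A \emph{source component} is a strongly connected component that no arc enters from outside. Every vertex is reachable from a source component. By Lemma~\ref{lem:transfer}, we thus need only one expensive recursive call per source component. The main point of this section is that their number is bounded in terms of $\varepsilon$ alone. The proof uses a sampling argument in the style of the packing bounds for set systems~\cite{Dud78}.

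\begin{lemma}\label{lem:sources}
The digraph $D_\varepsilon$ has at most $2^{t+1}$ source components, where $t:=\lceil\varepsilon^{-1}\ln(2/\varepsilon)\rceil$.
\end{lemma}

\begin{proof}
From each source component, choose an element that is minimal within this component for the order of $\widehat{P_1}$. Let $U$ be the set of chosen elements.

Let $v\in U$ and $b\in\B\setminus\B_v$, and put $w:=v\wedge b_1$. Then $w<v$. There is no arc $w\to v$, as otherwise $w$ would belong to the source component of $v$. Since $\B_v\subseteq\B_w$, it follows that $|\A_v\setminus\A_w|>\varepsilon|\A|$. In other words,
\begin{equation}\label{eq:rigid}
|\{a\in\A_v:a_1\not\le b_1\}|>\varepsilon|\A|.
\end{equation}

Let $S$ be the set of terms obtained in $t$ independent uniform draws from $\A$. For $v\in U$, define
\[
\B_v^S:=\{b\in\B: a_1\le b_1\text{ for all }a\in S\cap\A_v\},
\]
and note that $\B_v\subseteq\B_v^S$. By~\eqref{eq:rigid}, each $b\in\B\setminus\B_v$ belongs to $\B_v^S$ with probability at most $(1-\varepsilon)^t\le\varepsilon/2$. Call $v$ \emph{good} if $|\B_v^S\setminus\B_v|\le\varepsilon|\B|$. By Markov's inequality, $v$ is good with probability at least $1/2$. We may thus fix $S$ so that at least half of the elements of $U$ are good.

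Suppose that $|U|>2^{t+1}$. As $S$ has at most $2^t$ subsets, there are distinct good elements $u,v\in U$ with $S\cap\A_u=S\cap\A_v$, and hence with $\B_u^S=\B_v^S$. Put $w:=u\vee v$. We have $\A_v\subseteq\A_w$ and $\B_w=\B_u\cap\B_v$. Therefore,
\[
\B_v\setminus\B_w=\B_v\setminus\B_u\subseteq\B_v^S\setminus\B_u=\B_u^S\setminus\B_u .
\]
As $u$ is good, we get $\delta(w,v)\le\varepsilon$. In the same way, $\delta(w,u)\le\varepsilon$. Then $w$ belongs to the source components of both $u$ and $v$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:lattices}
On products of truncated lattices, \pdual{} can be solved in time $N^{O(\log N/\log\log N)}$. If, in addition, the factors have dimension at most $d$, then it can be solved in time $N^{O(1)}\cdot m^{O(d\log m/\log\log m)}$.
\end{theorem}

\begin{proof}
We describe a recursive algorithm, which stops as soon as it finds a witness. Instances of volume zero are solved by Lemma~\ref{lem:zero}. Given an instance of volume $V>0$, let $k$ be the maximum of $256$, its number of terms, and the number of types of elements of $P_1$. Put $\varepsilon:=1/\lfloor(\log k)^{1/3}\rfloor\le1/2$, and let $t$ be as in Lemma~\ref{lem:sources}. Choose $u\in P_1$ maximizing $|\A_u|\cdot|\B_u|$, and write this maximum as $(1-\eta)V$. In both cases below, we skip a value of $P_1$ if another value of $P_1$ with the same type has already been found to be clear.

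Suppose first that $\eta\le\varepsilon$. We solve the slice at $u$ recursively. If $u$ is clear, then we handle every other $v\in P_1$ by applying Lemma~\ref{lem:transfer} to $u$ and $v$. Since $|\A_u|\ge(1-\eta)|\A|$ and $|\B_u|\ge(1-\eta)|\B|$, we have $\delta(u,v)\le\eta$. Thus, we make one call of volume at most $(1-\eta)V$, and at most $k^2$ calls of volume at most $\eta V$.

Suppose now that $\eta>\varepsilon$. We choose one vertex in each source component of $D_\varepsilon$, and solve its slice recursively unless it is $\bot$ or $\top$. If all these vertices are clear, then we traverse $D_\varepsilon$ starting from them. When a new value of $P_1$ is reached through an arc, the tail of this arc is known to be clear, and we apply Lemma~\ref{lem:transfer}. All the values are handled in this way. By Lemma~\ref{lem:sources}, we make at most $2^{t+1}$ calls of volume at most $(1-\varepsilon)V$, and at most $k^2$ calls of volume at most $\varepsilon V$.

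Correctness follows from Lemma~\ref{lem:transfer}, and it remains to bound the running time. Let $K$ be an upper bound on $k$ over all the calls. We have $\log(1/\varepsilon)=\Theta(\log\log k)$ and $(t+2)/\varepsilon=O((\log k)^{2/3}\log\log k)$. Hence, there is $\chi=O(\log K/\log\log K)$ such that, in every call,
\[
k^2\varepsilon^{\chi-1}\le1\qquad\text{and}\qquad\varepsilon\chi\ge t+2 .
\]
Consider the sum of $(V'/V)^\chi$ over the children of a call, where $V'$ is the volume of the child. In the first case, it is at most
\[
(1-\eta)^\chi+k^2\eta^\chi\le(1-\eta)+\eta k^2\varepsilon^{\chi-1}\le1 .
\]
In the second case, it is at most
\[
2^{t+1}e^{-\varepsilon\chi}+k^2\varepsilon^\chi\le\tfrac12+\varepsilon\le1 .
\]
By induction, the tree formed by the calls of positive volume has at most $V^\chi\le m^{2\chi}$ leaves. Its depth is at most $n$, as each call deletes a coordinate. Each of its nodes takes polynomial time, including the time for its children of volume zero. The total time is thus $N^{O(1)}m^{2\chi}$. Taking $K=\max\{256,N\}$ gives the first bound.

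Finally, assume that the factors have dimension at most $d$. This remains true in every call, since the factors are only replaced by subposets. Consider $d$ linear orders whose intersection is $P_1$. In each of them, a value has at most $2m+1$ possible positions relative to the first coordinates of the terms. These $d$ positions determine its type. We may thus take $K=\max\{256,(2m+1)^d\}$, which gives the second bound.
\end{proof}

The dimension is at most $W$ for posets of width $W$~\cite{Dil50}, at most three for forests~\cite{TM77}, and at most two for intervals ordered by inclusion~\cite{DM41}. The second bound of Theorem~\ref{thm:lattices} therefore covers the three classes of~\cite{Elb09}. Note that the linear orders only appear in the analysis, and need not be computed.

\section{Posets with no large antichains}\label{sec:width}

We next consider arbitrary factors of width at most $W$, which include all the factors with at most $W$ elements. Lemma~\ref{lem:restrict} is no longer available, since $a\vee p$ may have to be replaced by exponentially many minimal upper bounds. We therefore keep the terms unchanged, and only shrink the region in which we search.

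A \emph{box} is a set $Q=Q_1\times\dots\times Q_n$ with $\emptyset\ne Q_i\subseteq P_i$ for all $i\in[n]$. A term is \emph{active} in $Q$ if it captures some point of $Q$, that is, if each $Q_i$ contains a value that does not avoid it. We denote by $\A(Q)$ and $\B(Q)$ the sets of active terms of $\A$ and $\B$. Put $\varepsilon:=1/\lceil2W\ln(2m)\rceil$. A value $v\in Q_i$ is \emph{heavy} if it avoids more than $\varepsilon|\A(Q)|$ terms of $\A(Q)$, or more than $\varepsilon|\B(Q)|$ terms of $\B(Q)$.

The first lemma is a version for boxes of the frequency argument of~\cite{FK96}.

\begin{lemma}\label{lem:light}
Let $Q$ be a box with no heavy value such that $\A(Q)$ and $\B(Q)$ are non-empty. Then a witness can be found in polynomial time.
\end{lemma}

\begin{proof}
Let $a\in\A(Q)$, and let $J$ be the set of coordinates $i$ such that some value of $Q_i$ avoids $a$. We claim that $|J|\ge1/\varepsilon$. Fix $y\in Q$ with $a\le y$. For $b\in\B(Q)$, choose $z\in Q$ with $z\le b$, and a coordinate $i$ with $a_i\not\le b_i$. Then $y_i$ avoids $b$ and $z_i$ avoids $a$, so that $i\in J$. Hence, every term of $\B(Q)$ is avoided by one of the values $y_i$ with $i\in J$. As none of them is heavy, the claim follows.

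Let $X_i$ consist of the minimal and the maximal elements of $Q_i$, so that $|X_i|\le2W$. For $i\in J$, some minimal element of $Q_i$ avoids $a$. Thus, $a$ captures a uniformly random point of $X_1\times\dots\times X_n$ with probability at most
\[
\left(1-\frac1{2W}\right)^{1/\varepsilon}\le\frac1{2m}.
\]
By symmetry, the same bound holds for the terms of $\B(Q)$. The other terms capture no point of $Q$, and we conclude by Lemma~\ref{lem:random}.
\end{proof}

It remains to deal with the boxes in which one side has no active term. In the Boolean setting, this case is trivial. Here it is the source of the hardness: in Section~\ref{sec:hard}, no term of $\B$ is active in the box $\{\tv,\fv\}^n$. Our recursion, however, only produces boxes with an additional property. For $F\subseteq[n]$, we say that the pair $(Q,F)$ is \emph{sealed} if
\begin{itemize}
\item $|Q_i|=1$ for all $i\in F$, and
\item every witness $x\in P$ with $x_i\in Q_i$ for all $i\in F$ belongs to $Q$.
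\end{itemize}
In a sealed pair, lowering a coordinate $i\notin F$ of a witness to a value outside $Q_i$ gives a point captured by $\B$. The inactive terms of $\B$ thus carry information about the witnesses inside $Q$. We extract it by testing a median point, in the spirit of the majority tests used for hypergraphs in~\cite{Elb08,BM09}.

\begin{lemma}\label{lem:sealed}
Let $(Q,F)$ be a sealed pair such that $\A(Q)$ or $\B(Q)$ is empty. In time $N^{O(W\log m)}$, one can find a witness or conclude that $Q$ contains none.
\end{lemma}

\begin{proof}
By symmetry, assume that $\B(Q)=\emptyset$. Then every independent point of $Q$ is a witness. We describe a recursive procedure that takes a box $R\subseteq Q$, and returns some witness whenever $R$ contains one. We then run it with $R=Q$.

If $\A(R)=\emptyset$, then we return any point of $R$. Otherwise, let $r:=|\A(R)|$, and define $u\in P$ as follows. For $i\in F$, let $u_i$ be the only value of $Q_i$. For $i\notin F$, partition $P_i$ into at most $W$ chains. One of them contains $a_i$ for at least $r/W$ terms $a\in\A(R)$. Let $u_i$ be a median of these values, counted with multiplicity. Then
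\begin{equation}\label{eq:median}
|\{a\in\A(R):a_i\ge u_i\}|\ge\frac r{2W}
\qquad\text{and}\qquad
|\{a\in\A(R):a_i\le u_i\}|\ge\frac r{2W}.
\end{equation}
If $u$ is a witness, then we return it. Otherwise, we recurse on each of the following sets that is non-empty, and hence a box:
\begin{align*}
R^{i}&:=\{x\in R: u_i\not\le x_i\} &&\text{for } i\notin F,\\
R^{i,b}&:=\{x\in R: x_j\le b_j\text{ for all }j\ne i\} &&\text{for } i\notin F\text{ and }b\in\B\text{ with }u_i\le b_i .
\end{align*}
Note that $b$ ranges over the whole of $\B$.

We first prove correctness. Suppose that $R$ contains a witness $x$, that $u$ is not a witness, and that $x$ lies in no box $R^i$. Then $u\le x$, and so $u$ is independent. As $u$ is not a witness, we have $u\notin Q$. Thus, $u_i\notin Q_i$ for some $i\notin F$. Let $x'$ be obtained from $x$ by replacing $x_i$ by $u_i$. This point agrees with $Q$ on $F$ and lies outside $Q$. Since $(Q,F)$ is sealed, it is not a witness. It is independent as $x'\le x$, and hence $x'\le b$ for some $b\in\B$. Then $u_i\le b_i$ and $x\in R^{i,b}$, as required.

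We now bound the running time. A term $a\in\A$ with $a_i\ge u_i$ is not active in $R^i$. A term $a\in\A$ with $a_i\le u_i$ is not active in $R^{i,b}$. Indeed, if it captured some $x\in R^{i,b}$, then we would have $a_j\le x_j\le b_j$ for all $j\ne i$, as well as $a_i\le u_i\le b_i$, and thus $a\le b$. By~\eqref{eq:median}, each recursive call has at most $(1-\frac1{2W})r$ active terms. The depth of the recursion is therefore $O(W\log m)$. Each call takes polynomial time and has at most $n(m+1)$ children.
\end{proof}

\begin{theorem}\label{thm:width}
On products of posets of width at most $W$, \pdual{} can be solved in time $N^{O(W\log^2m)}$.
\end{theorem}

\begin{proof}
We describe a recursive procedure that takes a sealed pair $(Q,F)$, and either finds a witness or concludes that $Q$ contains none. We start it on the sealed pair $(P,\emptyset)$.

While $\A(Q)$ and $\B(Q)$ are both non-empty and there is a heavy value $v\in Q_i$, we proceed as follows. Note that $|Q_i|\ge2$, since the only value of a one-element set $Q_i$ avoids no active term. In particular, $i\notin F$. Let $Q'$ be obtained from $Q$ by replacing $Q_i$ by $\{v\}$. The pair $(Q',F\cup\{i\})$ is sealed, and we recurse on it. If this finds a witness, then we stop. Otherwise, $Q'$ contains no witness, and so deleting $v$ from $Q_i$ keeps $(Q,F)$ sealed. We delete $v$, and recompute the active terms and the heavy values. When the loop ends, Lemma~\ref{lem:light} or Lemma~\ref{lem:sealed} applies and completes the call.

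Each iteration deletes a value, so every call has at most $N$ children. The terms avoided by $v$ are not active in $Q'$, and thus
\[
|\A(Q')|\cdot|\B(Q')|\le(1-\varepsilon)\cdot|\A(Q)|\cdot|\B(Q)| .
\]
This product is initially at most $m^2$, it does not increase when values are deleted, and a call in which it is zero has no children. Hence, the depth is $O(\varepsilon^{-1}\log m)=O(W\log^2m)$. Apart from its children, each call takes time $N^{O(W\log m)}$, and the bound follows.
\end{proof}

In particular, \pdual{} is in $\cls{QP}$ for factors of polylogarithmic width. By Theorem~\ref{thm:eth}, the dependence on $W$ cannot be made subexponential under the ETH.

\section{Posets with no long chains}\label{sec:height}

Theorem~\ref{thm:hard} holds for factors of height three. We show that height two is tractable, although such factors may have large width and need not be truncated lattices.

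\begin{theorem}\label{thm:height}
On products of posets of height at most two, \pdual{} can be solved in time $N^{O(\log N)}$.
\end{theorem}

\begin{proof}
Let $J$ be the set of coordinates $i$ such that $P_i$ has neither a least nor a greatest element. For $i\in J$, choose a set $X_i\subseteq P_i$ of size at most four that contains two distinct minimal elements and two distinct maximal elements of $P_i$. Every term of $\A$ is avoided by one of the former, and every term of $\B$ by one of the latter. For $i\notin J$, let $X_i:=P_i$.

Every term captures a uniformly random point of $X_1\times\dots\times X_n$ with probability at most $(3/4)^{|J|}$. If this is less than $1/m$, then Lemma~\ref{lem:random} yields a witness. Otherwise, $|J|=O(\log m)$, and we solve each of the $N^{O(\log m)}$ slices obtained by fixing the coordinates in $J$. Every remaining factor has height at most two and has a least or a greatest element. It is thus a semilattice, and Theorem~\ref{thm:lattices} applies.
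\end{proof}

Together, Theorems~\ref{thm:hard} and~\ref{thm:height} give a dichotomy for factors of height at most $h$: the problem is in $\cls{QP}$ for $h\le2$, and it is $\cls{coNP}$-complete for $h\ge3$.

\section{Directions for further research}

We showed that dualization over products of posets is intractable, and that bounding the dimension and the height of the factors does not help beyond height two. On the other hand, it is quasi-polynomial as soon as the factors are truncated lattices or have polylogarithmic width.

Our two main algorithms do not obviously combine. The first restricts the search to the points above or below a term, and such a restriction need not preserve the sealed pairs on which the second relies. We do not know the complexity of products that mix arbitrary lattices with arbitrary posets of bounded width. A natural common generalization is the class of posets in which every two elements have a bounded number of minimal upper bounds and a bounded number of maximal lower bounds. Bounding only one of these numbers is not enough, since any two elements of $H_s$ have at most two minimal upper bounds.

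The optimal exponents are also open. Theorem~\ref{thm:lattices} matches the bound of~\cite{FK96}, but not the recent bound of~\cite{Dual26} for hypergraphs. It would be interesting to know whether the latter extends to all products of lattices and, in the spirit of~\cite{BDM23}, whether \penum{} on such products is polynomially equivalent to \transenum{}.

\end{document}
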